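\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\nn}{\mathbf{n}}

\title{\bf The contrast needed to create band gaps\\ in periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine how much contrast is needed to create band gaps at a given frequency in a periodic medium with coefficient $1$ in the inclusions and $k$ in the host. A gap $(\delta,\nu)$ of the infinite contrast spectrum is shown to be open once $k$ exceeds a constant times $\nu/(\nu-\delta)$. This improves the threshold of Lipton and Viator by a factor of order $\nu$. It requires no simplicity or separation of eigenvalues and holds for Lipschitz inclusions in every dimension $d\ge2$. For disks the bound has the optimal order, and we find the exact leading behavior of the threshold. For every inclusion shape there are gaps throughout the frequency range $\omega\le c\sqrt k$, and for piecewise $C^1$ inclusions their total length obeys a Weyl law governed by surface area. A lattice of small disks shows that the order of this range cannot be improved.
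\end{abstract}

\section{Introduction}

A periodic array of soft inclusions in a stiff host can forbid wave propagation on whole intervals of frequency. The location of these band gaps is well understood when the contrast is infinite. In this paper we ask how large a finite contrast must be in order to create gaps near a given frequency $\omega$. We show that a contrast of order $\omega^2$ is enough for every inclusion shape, and that in general nothing less will do.

Let $Y=(0,1)^d$, $d\ge2$, be the period cell. The inclusions form a nonempty open set $D$ with Lipschitz boundary and $\overline D\subset Y$. The host $E=Y\setminus\overline D$ is assumed to be connected. With $\Omega=\bigcup_{l\in\mathbb Z^d}(D+l)$, waves of frequency $\omega$ solve $L_ku=\omega^2u$, where
\[
L_k=-\nabla\cdot\big(\chi_\Omega+k(1-\chi_\Omega)\big)\nabla\quad\text{in }L^2(\mathbb R^d).
\]
This models acoustic crystals and H-polarized light in two dimensional photonic crystals.

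For $\alpha\in[-\pi,\pi]^d$ let $H^1_\alpha\subset H^1(Y)$ be the space of $\alpha$-quasi-periodic functions. Let $\lambda_1(k,\alpha)\le\lambda_2(k,\alpha)\le\cdots$ be the eigenvalues on $H^1_\alpha$ of the form
\[
q_k[u]=\int_D|\nabla u|^2+k\int_E|\nabla u|^2 .
\]
By Floquet theory \cite{Kuchment}, $\sigma(L_k)$ is the union of the bands $[\lambda_j^-(k),\lambda_j^+(k)]$, whose edges are the minimum and maximum of $\lambda_j(k,\cdot)$. The edges are continuous and nondecreasing in $k$.

Let $\delta_1\le\delta_2\le\cdots$ be the Dirichlet eigenvalues of $D$, with real orthonormal eigenfunctions $\psi_j$. Let $0=\nu_1<\nu_2\le\cdots$ be the eigenvalues of $\int_D|\nabla u|^2$ on the space $V=\mathbb C+H^1_0(D)\subset L^2(Y)$ of functions that are constant in the host. The min-max principle gives
\begin{equation}\label{upper}
\nu_j\le\delta_j\le\nu_{j+1},\qquad \lambda_j^-(k)\le\nu_j,\qquad\lambda_j^+(k)\le\delta_j .
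\end{equation}

Rigorous band gaps at high contrast go back to Figotin and Kuchment \cite{FK}. For a fixed inclusion, Hempel and Lienau \cite{HL} proved that the $j$th band tends to $[\nu_j,\delta_j]$ as $k\to\infty$. The \emph{limit gaps} are therefore the nonempty intervals $(\delta_j,\nu_{j+1})$. Zhikov \cite{Zhikov} described them by means of the function
\[
\beta(\lambda)=\lambda+\lambda^2\sum_j\frac{(\int_D\psi_j)^2}{\delta_j-\lambda}.
\]
Finer asymptotics for individual bands appear in \cite{AKSZ,CW,Fr02,Selden}. Resolvent estimates are proved in \cite{CC,CKS}, and \cite{CKS} derives from them rates of spectral convergence on bounded intervals.

The work closest to ours is that of Lipton and Viator \cite{LV}. They give an explicit contrast above which a gap is open to the right of $\delta_j$, for disks and for $C^{1,\gamma}$ inclusions with $\delta_j$ simple. Their threshold is at least a constant times
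\begin{equation}\label{old}
\frac1{d_j}+\frac{\nu_{j+1}^2}{\nu_{j+1}-\delta_j},
\end{equation}
where $2d_j$ is the distance from $1/\nu_{j+1}$ to the reciprocals of the other limit eigenvalues. A threshold of the same form is obtained for a rescaled medium in \cite{JLV}.

Our thresholds are expressed through the function
\[
\overline k(\lambda,\nu)=C_1\lambda+C_2\,\frac{\nu+\lambda}{\nu-\lambda},\qquad 0<\lambda<\nu .
\]
The model case, as in \cite{LV}, is that of \emph{buffered disks}. Here $d=2$, the set $D$ consists of $N$ disks of radius $a$, and the concentric open disks of radius $b>a$ are disjoint and lie in $Y$. In this case we take
\begin{equation}\label{constants}
\theta=\frac{b^2-a^2}{b^2+a^2},\qquad C_1=\frac{1+\theta^{-1}}{\pi^2|E|},\qquad C_2=\frac1\theta+\frac{2C_1}{a^2}.
\end{equation}

\begin{theorem}[Opening a band gap]\label{gap}
There are constants $C_1,C_2$, depending only on $D$ and given by \eqref{constants} for buffered disks, such that
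\[
\sigma(L_k)\cap(\delta_j,\lambda]=\emptyset\qquad\text{if }\ \delta_j<\lambda<\nu_{j+1}\ \text{ and }\ k>\overline k(\lambda,\nu_{j+1}).
\]
In particular, every limit gap is open for $k>\overline k(\delta_j,\nu_{j+1})$.
\end{theorem}

\begin{theorem}[Persistence of passbands]\label{pass}
With the same constants,
\[
[\nu_j,\lambda]\subset\sigma(L_k)\qquad\text{if }\ \nu_j<\lambda<\delta_j\ \text{ and }\ k>\overline k(\lambda,\delta_j).
\]
\end{theorem}

The lengths of the limit gaps are bounded (Remark \ref{count}), so the threshold in Theorem \ref{gap} is at most $C\nu_{j+1}/(\nu_{j+1}-\delta_j)$. Compared with \eqref{old}, the separation $d_j$ is gone and one power of $\nu_{j+1}$ is gained.

The best possible threshold is
\[
k_*(\lambda)=\sup\{k>0:\lambda^-_{j+1}(k)\le\lambda\},\qquad\delta_j\le\lambda<\nu_{j+1}.
\]
For $\lambda>\delta_j$ this is the largest contrast at which $\lambda\in\sigma(L_k)$. The function $k_*$ is nondecreasing and right continuous on $[\delta_j,\nu_{j+1})$, and $k_*(\delta_j)$ is the contrast at which the gap to the right of $\delta_j$ opens for good.

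For buffered disks let $x_m$ be the $m$th positive zero of the Bessel function $J_0$, and let $\delta^*_m=(x_m/a)^2$. Write $u_{i,n}$ for the $n$th Fourier coefficient of $u$ on the boundary of the $i$th disk, and set
\begin{equation}\label{kappa}
\kappa=\sup\frac{\int_E|u|^2-4\pi a^2\sum_i\sum_{n\ne0\text{ even}}n^{-2}|u_{i,n}|^2}{\int_E|\nabla u|^2}\in(0,\infty).
\end{equation}
The supremum is over all $\alpha$ and all nonzero $\alpha$-quasi-periodic $u\in H^1(E)$ with $u_{i,0}=0$ for every $i$.

\begin{theorem}[Optimal contrast for disks]\label{disks}
Consider buffered disks.
\begin{enumerate}
\item There is $c>0$ such that, on each of the infinitely many limit gaps with $\beta(\nu_{j+1})=0$,
\[
c\,\overline k(\lambda,\nu_{j+1})\le k_*(\lambda)\le\overline k(\lambda,\nu_{j+1}).
\]
\item Each $\delta_m^*$ is the lower edge of a limit gap, and as $m\to\infty$,
\[
k_*(\delta_m^*)=(1+o(1))\max\Big\{\kappa\,\delta_m^*,\ \max_{n\ge1}\frac{-x_mJ_n'(x_m)}{nJ_n(x_m)}\Big\}.
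\]
\end{enumerate}
\end{theorem}

The second entry of the maximum matters only when a zero of some $J_n$ lies just above $x_m$.

For a general inclusion the limit gaps may be very narrow, and Theorem \ref{gap} then asks for a large contrast. One would like a statement that involves no knowledge of the limit spectrum. Let
\[
g_k(\omega,h)=\big|\big(\omega^2,(\omega+h)^2\big)\setminus\sigma(L_k)\big|
\]
be the total length of the gaps between the frequencies $\omega$ and $\omega+h$. We call $\partial D$ \emph{piecewise $C^1$} if it is $C^1$ outside a closed set of surface measure zero.

\begin{theorem}[Band gaps for every shape]\label{weyl}
There is a constant $C$, depending only on $D$, such that
\[
h/C\le g_k(\omega,h)\le Ch\qquad\text{if }\ \omega\ge0,\ \ h\ge C,\ \ k\ge C(\omega+h)^2 .
\]
If $\partial D$ is also piecewise $C^1$, then, uniformly in $\omega\ge0$,
\[
\frac{g_k(\omega,h)}h\longrightarrow\frac{2|\partial D|}{\pi|E|}\qquad\text{as }\ h\to\infty\ \text{ and }\ \frac{(\omega+h)^2}k\to0 .
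\]
\end{theorem}

Thus at large contrast every such crystal has at least $c\sqrt k$ gaps. The last theorem shows that the order $\omega^2$ of the contrast cannot be lowered.

\begin{theorem}[Closing the band gaps]\label{close}
Let $d=2$ and let $D$ be one disk of radius $a$ at the center of $Y$. There is an absolute constant $\mu_0$ such that, for every $\mu_1>\mu_0$ and every sufficiently small $a$,
\[
[\mu_0k,\mu_1k]\subset\sigma(L_k)
\]
for all $k>1$ outside a set of finite Lebesgue measure.
\end{theorem}

We use no series in $1/k$. Theorems \ref{gap} and \ref{pass} come from comparing the crystal with a crystal of infinite contrast whose inclusions are thickened by $O(1/k)$. The picture of a stiff boundary as a displaced Dirichlet wall is classical, and we turn it into an inequality that is uniform in $j$. We keep from \cite{HL,LV} the use of the Neumann cell problem as a lower bound. The other theorems rest on counting eigenvalues with Dirichlet-to-Neumann forms, in the manner of \cite{Fr91,Fr02}. For Theorem \ref{weyl} the count is reduced to a finite matrix, and the total length of the gaps becomes the trace of a rank one perturbation. This trace is evaluated with a Rellich identity, a tool used for clusters of Dirichlet eigenfunctions in \cite{BH}.

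Section \ref{s:setting} collects the counting formulas. Theorems \ref{gap} and \ref{pass} are proved in section \ref{s:open}, and Theorems \ref{disks}, \ref{weyl} and \ref{close} in sections \ref{s:disks}, \ref{s:weyl} and \ref{s:close}. Two estimates needed for Theorem \ref{weyl} are derived in section \ref{s:derive}. Section \ref{s:recip} treats the reciprocal medium and lists what remains open.

\section{Variational setting and counting formulas}\label{s:setting}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(Y)$, or of $L^2(D)$ for functions defined only on $D$. Unless stated otherwise, $C$ and $c$ are positive constants depending only on the geometry. We put $\alpha^*=(\pi,\dots,\pi)$, and note that every $u\in H^1_{\alpha^*}$ has mean zero on $\partial Y$.

The index $\ind Q$ of a Hermitian form is the largest dimension of a subspace on which $Q$ is negative definite. All our forms are coercive up to a compact perturbation. If $Q$ is nondegenerate on a closed subspace $X_0$, and $X_0^\perp$ is its $Q$-orthogonal complement, then
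\begin{equation}\label{split}
\ind Q=\ind Q|_{X_0}+\ind Q|_{X_0^\perp},
\end{equation}
and $Q$ has the same kernel as $Q|_{X_0^\perp}$. We call this step \emph{eliminating} $X_0$. The number of Bloch eigenvalues below $\lambda$ is
\[
\mathcal N(\lambda,\alpha)=\ind\big(q_k-\lambda\|\cdot\|^2\big)\big|_{H^1_\alpha}.
\]
The eigenvalues are continuous in $\alpha$. Hence $\lambda\in\sigma(L_k)$ whenever $\mathcal N(\lambda,\cdot)$ is not constant.

For $z\notin\{\delta_j\}$ let $\mathcal P_zf$ be the solution of $\Delta v+zv=0$ in $D$ with $v=f$ on $\partial D$. For real $\lambda$ set
\[
\Lambda_\lambda[f]=\|\nabla\mathcal P_\lambda f\|^2-\lambda\|\mathcal P_\lambda f\|^2 .
\]
Expanding in the $\psi_j$ gives $\beta(\lambda)=\lambda|E|-\Lambda_\lambda[1]$. Eliminating $H^1_0(D)$ from $V$ shows that $\lambda\notin\{\delta_j\}$ lies in a limit gap if and only if $\beta(\lambda)<0$.

Let $\nn$ be the outer normal of $D$, and let $\rho$ be the signed distance to $\partial D$, positive in $E$. Patching the vertical directions of the graph charts of $\partial D$ with a partition of unity gives a field $F_0\in C_c^\infty(Y;\mathbb R^d)$ and $c_0>0$ with
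\begin{equation}\label{field}
|F_0|\le1,\qquad F_0\cdot\nn\ge c_0\ \text{ a.e. on }\partial D,\qquad F_0\cdot\nabla\rho\ge c_0\ \text{ a.e. near }\partial D .
\end{equation}

For buffered disks put $\tau=\log(b/a)$, so that $\theta=\tanh\tau$. Separation of variables in the $i$th annulus $R_i=\{a<r<b\}$ gives, as in \cite{Bruno},
\begin{equation}\label{annulus}
\int_{R_i}|\nabla u|^2\ge2\pi\sum_n|n|\tanh(|n|\tau)\,|u_{i,n}|^2 .
\end{equation}
The harmonic extension of $u$ into the disk has energy $2\pi\sum_n|n||u_{i,n}|^2$. With $x=a\sqrt\lambda$,
\[
\Lambda_\lambda[u]=2\pi\sum_{i,n}p_{|n|}(x)|u_{i,n}|^2,\qquad p_n(x)=\frac{xJ_n'(x)}{J_n(x)}.
\]
We have $p_n(x)>0$ for $0<x\le n$. Bessel's equation gives
\begin{equation}\label{riccati}
xp_n'=n^2-x^2-p_n^2 .
\end{equation}
In terms of $y_n=xJ_n(x)/J_{n+1}(x)$, the Bessel recurrences read
\begin{equation}\label{rec}
p_n=n-\frac{x^2}{y_n},\quad p_{n+1}=y_n-(n+1),\quad
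y_{n+2}=\frac{y_n-2(n+1)}{1+2(n+2)\big(y_n-2(n+1)\big)/x^2}.
\end{equation}

\section{Gaps and passbands for inclusions of general shape}\label{s:open}

The following lemma moves a function into the limit space at a cost that does not depend on its frequency.

\begin{lemma}\label{thick}
There are constants $C_1,C_2$, given by \eqref{constants} for buffered disks, with the following property. For each $\gamma>1$ there are numbers $A,B\ge1$ with $AB\le\gamma$, and linear maps $\mathcal T:H^1(Y)\to V$ and $\mathcal T:H^1_{\alpha^*}\to H^1_0(D)$, each of which satisfies
\begin{align}
\|u\|^2&\le A\|\mathcal Tu\|^2+C_1\int_E|\nabla u|^2,\label{T1}\\
B^{-1}\int_D|\nabla\mathcal Tu|^2&\le\int_D|\nabla u|^2+C_2\frac{\gamma+1}{\gamma-1}\int_E|\nabla u|^2.\label{T2}
\end{align}
\end{lemma}

\begin{proof}
Write $u=m+w$, where $m$ is the mean of $u$ over $E$ for the first map and $m=0$ for the second. In both cases $\int_E|u|^2=|m|^2|E|+\int_E|w|^2$, and Poincar\'e's inequality gives $\|w\|^2_{H^1(E)}\le C\int_E|\nabla u|^2$.

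For small $\varepsilon>0$ let $\chi=\min\{1,(1-\rho/\varepsilon)_+\}$. By \eqref{field} and the trace theorem,
\[
\frac{c_0}\varepsilon\int_{0<\rho<\varepsilon}|w|^2\le-\int_E|w|^2F_0\cdot\nabla\chi
=\int_E\chi\dv(|w|^2F_0)+\int_{\partial D}|w|^2F_0\cdot\nn\le C\|w\|_{H^1(E)}^2 .
\]
Hence $\int_E|\nabla(\chi w)|^2\le C\varepsilon^{-1}\int_E|\nabla u|^2$.

Let $\Phi$ be the flow of $F_0$ at time $\varepsilon/c_0$. Then $|\nabla\Phi-I|\le C\varepsilon$, and $\Phi(D)\supset\{\rho<\varepsilon\}$ by \eqref{field}. Define
\[
\mathcal Tu=m+(\chi w)\circ\Phi .
\]
This function equals $m$ on $E$. Since $m+\chi w=u$ on $D\subset\Phi(D)$, a change of variables gives \eqref{T1} with $A=1+C\varepsilon$. It also gives \eqref{T2} with $B=1+C\varepsilon$ and with $C/\varepsilon$ as the last coefficient. We take $\varepsilon=\varepsilon_0(\gamma-1)/(\gamma+1)$ with $\varepsilon_0$ small, and then $AB\le\gamma$.

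Now consider buffered disks. Let $\hat w$ equal $w$ in $E$ and be harmonic in the disks. By \eqref{annulus}, $\|\nabla\hat w\|^2\le(1+\theta^{-1})\int_E|\nabla u|^2$. If $w$ has mean zero over $E$, the mean $\langle\hat w\rangle$ over $Y$ satisfies
\[
|\langle\hat w\rangle|^2=\Big|\int_Y(\hat w-\langle\hat w\rangle)\Big(1-\frac{\chi_E}{|E|}\Big)\Big|^2\le\Big(\frac1{|E|}-1\Big)\|\hat w-\langle\hat w\rangle\|^2 .
\]
The Poincar\'e constant of $Y$ is $\pi^{-2}$, so
\begin{equation}\label{poinc}
\|\hat w\|^2\le C_1\int_E|\nabla u|^2 .
\end{equation}
On $H^1_{\alpha^*}$ the same bound follows from $\|\hat w\|^2\le(2\pi^2)^{-1}\|\nabla\hat w\|^2$.

Put $\gamma=e^{2\varepsilon}$, so that $\coth\varepsilon=(\gamma+1)/(\gamma-1)$. Treating each disk separately, extend $w$ from the disk to the annulus $a<r<ae^\varepsilon$ as the harmonic function that vanishes on the outer circle. The total energy of these extensions is
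\[
2\pi\sum_i\Big(\frac{|w_{i,0}|^2}\varepsilon+\sum_{n\ne0}|n|\coth(|n|\varepsilon)|w_{i,n}|^2\Big)\le C_2\coth\varepsilon\int_E|\nabla u|^2 .
\]
Here we used \eqref{annulus}, \eqref{poinc}, the inequality $1/\varepsilon\le\coth\varepsilon$, and the mean value bound $\pi a^2\sum_i|w_{i,0}|^2\le\int_D|\hat w|^2$. Shrink each enlarged disk back to radius $a$ and add $m$. This defines $\mathcal Tu$, and \eqref{T1} and \eqref{T2} hold with $A=\gamma$ and $B=1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{gap} and \ref{pass}]
Let $0<\lambda<\nu_j$ and $k>\overline k(\lambda,\nu_j)$. We claim that $\lambda_j^-(k)>\lambda$. Choose $\gamma\in(1,\nu_j/\lambda)$ with
\[
\eta:=k-C_1\lambda-C_2\frac{\gamma+1}{\gamma-1}>0 .
\]
If the claim fails, then $q_k[u]\le\lambda\|u\|^2$ on a $j$-dimensional subspace of $H^1(Y)$. On this subspace Lemma \ref{thick} gives
\[
B^{-1}\int_D|\nabla\mathcal Tu|^2+\eta\int_E|\nabla u|^2\le\lambda A\|\mathcal Tu\|^2 .
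\]
If $\mathcal Tu=0$, then $\nabla u=0$ on $E$, and $u=0$ by \eqref{T1}. So the image under $\mathcal T$ has dimension $j$, and the min-max principle gives $\nu_j\le\gamma\lambda<\nu_j$. This contradiction proves the claim.

The same argument on $H^1_{\alpha^*}$ shows that $\lambda_j^+(k)\ge\lambda_j(k,\alpha^*)>\lambda$ when $0<\lambda<\delta_j$ and $k>\overline k(\lambda,\delta_j)$. Both theorems now follow from \eqref{upper}.
\end{proof}

\begin{remark}
The proof shows that the relative error in the band edges is uniform in the band index. For $k\ge2C_1\delta_j$,
\[
(1-4C_2/k)\,\nu_j\le\lambda_j^-(k)\le\nu_j,\qquad(1-4C_2/k)\,\delta_j\le\lambda_j^+(k)\le\delta_j .
\]
\end{remark}

\section{The optimal contrast for disks}\label{s:disks}

We begin with a formula that holds for every shape.

\begin{theorem}\label{exact}
For $\delta_j<\lambda<\nu_{j+1}$,
\begin{equation}\label{kstar}
k_*(\lambda)=\sup\frac{\lambda\int_E|u|^2-\Lambda_\lambda[u]}{\int_E|\nabla u|^2},
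\end{equation}
where the supremum is over all $\alpha$ and all nonconstant $\alpha$-quasi-periodic $u\in H^1(E)$. Moreover,
\begin{equation}\label{lower}
k_*(\lambda)\ge c\lambda+\frac{c\lambda^2}{|\beta(\lambda)|}.
\end{equation}
\end{theorem}

\begin{proof}
The form $q_k-\lambda\|\cdot\|^2$ is nondegenerate with index $j$ on $H^1_0(D)$. Eliminating this subspace shows that $\lambda_{j+1}(k,\alpha)\le\lambda$ if and only if
\[
k\int_E|\nabla u|^2-\lambda\int_E|u|^2+\Lambda_\lambda[u]\le0
\]
for some nonzero $\alpha$-quasi-periodic $u$. Constants do not qualify, because $\beta(\lambda)<0$. This proves \eqref{kstar}. For \eqref{lower}, fix $\varphi\in C_c^\infty(E)$ with $\int\varphi=1$, and test with $u=\varphi$ and with $u=1+|\beta(\lambda)|\varphi/\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{disks}]
\emph{Part 1.} For disks, $\beta=\lambda|E|-2\pi Np_0(x)$. By \eqref{riccati},
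\[
\beta'=|E|+\pi N(x^2+p_0^2)/\lambda .
\]
So $\beta$ increases from $-\infty$ to $+\infty$ between consecutive points $\delta_m^*$. Therefore each $\delta_m^*$ is the lower edge of a limit gap. Each positive zero $\nu$ of $\beta$ is an eigenvalue on $V$, and hence is the upper edge of a limit gap.

The upper bound on $k_*$ was proved in section \ref{s:open}. For the lower bound, note that $\beta'\le C\lambda$ as long as $|\beta|\le\lambda$. Thus there is $c_1>0$ such that $|\beta(\lambda)|\le C\nu(\nu-\lambda)$ for $0\le\nu-\lambda\le c_1$. In this range \eqref{lower} gives $k_*(\lambda)\ge c\,\overline k(\lambda,\nu)$. If $\nu-\lambda>c_1$, then $\overline k(\lambda,\nu)\le C\lambda$, and \eqref{lower} applies again.

\emph{Part 2.} By Siegel's theorem \cite[\S15.28]{Watson}, $J_n(x_m)\ne0$ for $n\ge1$. At $x=x_m$ we have $y_0=0$, so \eqref{rec} gives $y_n\to-n^2/2$ for each fixed even $n$. Hence, for fixed $n\ne0$,
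\[
\frac{2\pi p_{|n|}(x_m)}{\delta_m^*}\longrightarrow w_n:=\begin{cases}4\pi a^2/n^2,&n\text{ even},\\0,&n\text{ odd}.\end{cases}
\]
Choose $\lambda_m$ slightly larger than $\delta_m^*$ and put
\[
w_{m,n}=\frac{2\pi p_{|n|}(a\sqrt{\lambda_m})}{\lambda_m},\qquad r_m=\max_{n\ge1}\frac{-w_{m,n}}{2\pi n},\qquad M_m=\max\{\kappa,r_m\}.
\]
Recall that $k_*$ is right continuous, that $p_n(x)>0$ for $n\ge x$, and that $p_0\to+\infty$ to the right of $x_m$. If $\lambda_m$ is close enough to $\delta_m^*$, we therefore have $w_{m,0}\to+\infty$ and $w_{m,n}\to w_n$ for $n\ne0$, and it suffices to prove that $k_*(\lambda_m)/(\lambda_mM_m)\to1$.

For the lower bound, test \eqref{kstar} with functions admissible in \eqref{kappa} whose traces on the circles are trigonometric polynomials. These are dense, so $\liminf k_*(\lambda_m)/\lambda_m\ge\kappa$. Along a subsequence on which $r_m$ stays away from zero, the maximizing index $n_m$ tends to infinity, because $w_n\ge0$. Test with the function that is harmonic in $R_1$, equals the $n_m$th Fourier mode on the inner circle, and vanishes on and beyond the outer circle. This gives $k_*(\lambda_m)/\lambda_m\ge r_m\tanh(n_m\tau)$, and the lower bound follows.

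For the upper bound, suppose that $k_*(\lambda_m)>(1+2\varepsilon)\lambda_mM_m$ along a subsequence. By \eqref{kstar} there are quasi-periodic functions $u^m$ with $\|u^m\|_{H^1(E)}=1$ and
\[
(1+2\varepsilon)M_m\int_E|\nabla u^m|^2+\sum_{i,n}w_{m,n}|u^m_{i,n}|^2\le\int_E|u^m|^2 .
\]
We may assume that $u^m$ converges to a quasi-periodic function $u$, weakly in $H^1(E)$ and strongly in $L^2(E)$. Let $\Pi_l$ retain the angular modes $|n|>l$ in the annuli, and set
\[
I_l[v]=\int_E|\nabla v|^2-\sum_i\int_{R_i}|\nabla\Pi_lv|^2 .
\]
This form is nonnegative, and hence weakly lower semicontinuous. Take $l$ so large that $\coth(l\tau)\le1+\varepsilon$. Using $w_{m,n}\ge-2\pi|n|r_m$ and \eqref{annulus} for the modes $|n|>l$, we obtain
\[
\varepsilon\kappa\int_E|\nabla u^m|^2+(1+\varepsilon)\kappa I_l[u^m]+\sum_i\sum_{|n|\le l}w_{m,n}|u^m_{i,n}|^2\le\int_E|u^m|^2 .
\]
Since $w_{m,0}\to\infty$, we have $u_{i,0}=0$ for all $i$. Let $m\to\infty$ and then $l\to\infty$. The definition \eqref{kappa} of $\kappa$ then gives $\int_E|\nabla u^m|^2\to0$. So $u$ is constant, and hence zero. This contradicts $\|u^m\|_{H^1(E)}=1$.
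\end{proof}

\section{The total length of the band gaps}\label{s:weyl}

We now prove Theorem \ref{weyl}, using two lemmas whose proofs are deferred to section \ref{s:derive}. The first concerns the inclusions alone. We write
\begin{equation}\label{z}
z=\omega^2+2i\omega s,\quad 1\le s\le\omega,\qquad A(z)=2s\|\mathcal P_z1\|^2 .
\end{equation}

\begin{lemma}\label{rellich}
For $z$ as in \eqref{z},
\[
\|\mathcal P_zf\|^2\le\frac Cs\|f\|^2_{L^2(\partial D)},\qquad\Big|\int_D\mathcal P_z1\Big|\le\frac C\omega .
\]
Moreover $A(z)\ge c$ when $s$ and $\omega/s$ are large. If $\partial D$ is piecewise $C^1$, then $A(z)\to|\partial D|$ as $s\to\infty$ and $\omega/s\to\infty$.
\end{lemma}

Let $H$ be the operator defined by $q_k$ on $H^1_0(Y)$, with eigenvalues $t_j$ and real orthonormal eigenfunctions $\phi_j$. Let $\mathcal X$ be the $q_k$-orthogonal complement of $H^1_0(Y)$ in $H^1(Y)$. We write $u\in\mathcal X$ as $u=m+w$, where $m$ is constant and $w$ lies in the subspace $\mathcal X_1$ of functions with mean zero on $\partial Y$. Elements of $\mathcal X$ are harmonic in $D$, so $k\|w\|^2_{H^1(Y)}\le Cq_k[w]$. Put
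\[
\ell_j(u)=t_j(u,\phi_j),\qquad\|\ell_j\|_*^2=\sup_{w\in\mathcal X_1}\frac{|\ell_j(w)|^2}{q_k[w]},\qquad\gamma_j=\ell_j(1),\qquad\varrho(I)=\sum_{t_j\in I}\gamma_j^2 .
\]
For $u\in\mathcal X$ and $z\notin\{t_j\}$, the solution of the cell equation at $z$ with the boundary values of $u$ is
\[
U_zu=u+z(H-z)^{-1}u=\sum_j\frac{\ell_j(u)}{t_j-z}\phi_j .
\]
Set $M_z[u]=q_k[u]-z(U_zu,u)$. Eliminating $H^1_0(Y)$ gives, for real $\lambda\notin\{t_j\}$,
\begin{equation}\label{countM}
\mathcal N(\lambda,\alpha)=\#\{j:t_j<\lambda\}+\ind M_\lambda|_{\mathcal X\cap H^1_\alpha}.
\end{equation}
It also shows that $\lambda\notin\sigma(L_k)$ if $M_\lambda$ is positive definite on $\mathcal X$.

\begin{lemma}\label{cell}
Let $z$ be as in \eqref{z}, and let $\mu=\omega^2/k$ be sufficiently small. For $u\in\mathcal X$, let $W$ equal $u$ in $E$ and $\mathcal P_zu$ in $D$. Then
\begin{equation}\label{approx}
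\|U_zu-W\|\le C\mu\|u\|_{H^1(Y)},\qquad\|U_zu\|\le C\|u\|_{H^1(Y)},
\end{equation}
and
\begin{equation}\label{cluster}
\sum_{|t_j-\omega^2|\le2\omega}\gamma_j^2\le C\omega^2,\qquad\sum_{|t_j-\omega^2|\le2\omega}\|\ell_j\|_*^2\le C\mu .
\end{equation}
\end{lemma}

In the next two lemmas $h$ is large and fixed, and $I=(\omega^2,(\omega+h)^2)$. We take $\omega$ large and $\mu$ small, depending on $h$. The symbol $o(1)$ refers to $\omega\to\infty$ and $\mu\to0$. Constants in $O(\cdot)$ do not depend on $h$, while $C_h$ may.

\begin{lemma}\label{trace}
$g_k(\omega,h)=\dfrac{\varrho(I)}{\omega^2|E|}+O(1)$.
\end{lemma}

\begin{proof}
\emph{Step 1: removing the distant poles.} Let $I^\pm=((\omega\mp1)^2,(\omega+h\pm1)^2)$ and $\mathcal J=\{j:t_j\in I^+\}$. Take $z=\omega^2+2i\omega$ and $\lambda\in I\setminus\{t_j\}$. From the definition of $M_z$,
\[
M_\lambda[u]-M_z[u]=\sum_j|\ell_j(u)|^2\Big(\frac1{\lambda-t_j}-\frac1{z-t_j}\Big).
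\]
For $j\notin\mathcal J$ we have $|\lambda-t_j|\ge\omega$, so the bracket is at most $C_h\omega|t_j-z|^{-2}$ in modulus. For $j\in\mathcal J$ the same bound holds for $|z-t_j|^{-1}$. Hence
\[
\Big|M_\lambda[u]-M_z[u]-\sum_{j\in\mathcal J}\frac{|\ell_j(u)|^2}{\lambda-t_j}\Big|\le C_h\omega\|U_zu\|^2\le C_h\omega\|u\|^2_{H^1(Y)} .
\]
By \eqref{approx} and Lemma \ref{rellich},
\[
(U_zu,u)=(|E|+o(1))|m|^2+O\big(|m|\|w\|_{H^1(Y)}+\|w\|^2_{H^1(Y)}\big).
\]
Also $q_k[u]=q_k[w]$ and $\omega^2\|w\|^2_{H^1(Y)}\le C\mu q_k[w]$. It follows that $M^-_\lambda\le M_\lambda\le M^+_\lambda$ for some $\varepsilon=o(1)$ independent of $\lambda$, where
\[
M^\pm_\lambda[u]=(1\pm\varepsilon)q_k[w]-B_\pm|m|^2+\sum_{j\in\mathcal J}\frac{|\ell_j(u)|^2}{\lambda-t_j},\qquad B_\pm=(1\mp\varepsilon)\omega^2|E| .
\]

\emph{Step 2: reduction to a matrix.} For a Hermitian matrix $S$, let $n(S)$ be the number of its eigenvalues below $\lambda$. If $Z\ge0$, then $n(S-Z)-n(S)$ is a nonnegative integer, and
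\begin{equation}\label{tr}
\int_{\mathbb R}\big(n(S-Z)-n(S)\big)\,d\lambda=\tr Z .
\end{equation}
On $\mathbb C^{\mathcal J}\oplus\mathcal X$ consider the form
\[
\sum_{j\in\mathcal J}(t_j-\lambda)|\xi_j|^2-2\Re\sum_{j\in\mathcal J}\bar\xi_j\big(m\gamma_j+\ell_j(w)\big)+(1-\varepsilon)q_k[w]-B_-|m|^2 .
\]
Eliminating $\xi$ leaves $M_\lambda^-$. Eliminating $m$ and $w$ instead leaves the matrix $T+\Gamma-Z-\lambda$. Here $T=\operatorname{diag}(t_j)$, $\Gamma=(\gamma_i\gamma_j/B_-)$, and $Z\ge0$ does not depend on $\lambda$. By \eqref{cluster},
\[
\tr Z=(1-\varepsilon)^{-1}\sum_{j\in\mathcal J}\|\ell_j\|_*^2=o(1).
\]
We apply \eqref{split} in both orders, first to the whole form, then with $m=0$, and then with $w=0$. This gives
\begin{align*}
\ind M^-_\lambda&=1+n(T+\Gamma-Z)-n(T),\\
\ind M^-_\lambda|_{\mathcal X_1}&=n(T-Z)-n(T),\\
\ind M^-_\lambda|_{\mathbb C}&=1+n(T+\Gamma)-n(T).
\end{align*}
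By \eqref{tr}, the following hold for all $\lambda$ outside a set of measure $o(1)$: the form $M^-_\lambda$ is nondegenerate, it has the same index as its restriction to the constants, and it has index zero on $\mathcal X_1$.

Consider such a $\lambda\in I$ and put $f(\lambda)=\sum_{j\in\mathcal J}\gamma_j^2/(\lambda-t_j)$. If $f(\lambda)>B_-$, then $M_\lambda\ge M_\lambda^->0$, so $\lambda\notin\sigma(L_k)$. If $f(\lambda)<B_+$, then $M_\lambda[1]<0$, while $M_\lambda\ge0$ on $\mathcal X_1\supset\mathcal X\cap H^1_{\alpha^*}$. In that case \eqref{countM} gives $\mathcal N(\lambda,0)>\mathcal N(\lambda,\alpha^*)$, so $\lambda\in\sigma(L_k)$. Therefore
\[
|\{f>B_-\}\cap I|-o(1)\le g_k(\omega,h)\le|\{f\ge B_+\}|+o(1).
\]

\emph{Step 3: measuring the level sets.} The rank one case of \eqref{tr} is Boole's identity: for $B>0$, the set where a finite sum $\sum\gamma_j^2/(\lambda-t_j)$ exceeds $B$ has measure $\sum\gamma_j^2/B$. So $|\{f>B_\pm\}|=\varrho(I^+)/B_\pm$.

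By \eqref{cluster}, $\varrho(I^+)\le Ch\omega^2$ and $\varrho(I^+\setminus I^-)\le C\omega^2$. For $\lambda\notin I$, the poles in $I^-$ contribute at most $\varrho(I^-)/\omega\le B_-/2$ to $f(\lambda)$. Boole's identity for the remaining poles then gives
\[
|\{f>B_-\}\setminus I|\le2\varrho(I^+\setminus I^-)/B_-\le C .
\]
The lemma follows.
\end{proof}

\begin{lemma}\label{local}
Let $s=h^{1/5}$, and let $\overline A$ be the average of $A(\lambda+2i\omega s)$ over $\lambda\in I$. Then
\[
\varrho(I)=\frac{2\omega^2h}\pi\big(\overline A+O(1/s)\big).
\]
\end{lemma}

\begin{proof}
Put $y=2\omega s$ and $\tilde y=2\omega s^2$. For $\lambda\in\overline I$, \eqref{approx} with $u=1$ gives
\begin{equation}\label{poisson}
\sum_j\frac{\gamma_j^2}{(t_j-\lambda)^2+y^2}=\|U_{\lambda+iy}1\|^2=|E|+\|\mathcal P_{\lambda+iy}1\|^2+o(1)\le C,
\end{equation}
and the same holds with $\tilde y$. We subtract the two identities in order to remove $|E|$. Let $\mathcal K(t)=(t^2+y^2)^{-1}-(t^2+\tilde y^2)^{-1}\ge0$. Since $\|\mathcal P_{\lambda+i\tilde y}1\|^2\le C/s^2$, we get
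\[
\sum_j\gamma_j^2\,\mathcal K(t_j-\lambda)=\frac\omega y\big(A(\lambda+iy)+O(1/s)\big).
\]
The kernel satisfies
\[
\int_{\mathbb R}\mathcal K=\frac\pi y\Big(1-\frac1s\Big),\qquad\int_{|t|>r}\mathcal K\le\frac{C\tilde y^2/y}{r^2+y^2}.
\]
Integrate over $\lambda\in I$, and bound the tails by using \eqref{poisson} at the two endpoints of $I$. This yields
\[
\pi(1-1/s)\varrho(I)=\omega|I|\big(\overline A+O(1/s)\big)+O(\tilde y^2).
\]
Finally, $|I|=2\omega h(1+o(1))$ and $\tilde y^2=4\omega^2h/s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weyl}]
Fix a large $h_0$. By Lemmas \ref{trace} and \ref{local} there is $\omega_0$ such that
\[
\frac{g_k(\omega,h_0)}{h_0}=\frac{2\overline A}{\pi|E|}+O(h_0^{-1/5})
\]
whenever $\omega\ge\omega_0$ and $\omega^2/k$ is small enough. By Lemma \ref{rellich}, $c\le\overline A\le C$. If $\partial D$ is piecewise $C^1$, then $\overline A$ is as close to $|\partial D|$ as we please once $h_0$ and $\omega_0$ are large.

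Now take a general frequency interval $(\omega,\omega+h)$. Its part below $\omega_0$ contributes at most $\omega_0^2$ to $g_k$. The rest is a union of intervals of length $h_0$ and one shorter interval, and the shorter one contributes at most $Ch_0$. Summing over these intervals and taking $h$ large proves both assertions.
\end{proof}

\begin{remark}\label{count}
Fix $h=C$ in Theorem \ref{weyl}. For large $\omega$ with $k\ge C(\omega+h)^2$, the window $(\omega^2,(\omega+h)^2)$ meets both $\sigma(L_k)$ and its complement. So $L_k$ has at least $c\sqrt k$ gaps when $k$ is large. Taking $\omega^2=\delta_j$ and letting $k\to\infty$ shows that $\sup_j(\nu_{j+1}-\delta_j)<\infty$.
\end{remark}

\section{Closing of the band gaps for a lattice of small disks}\label{s:close}

We prove Theorem \ref{close} by comparing the crystal with the homogeneous medium. A small disk is nearly invisible in all angular modes except the resonant ones, and for most $k$ too few modes resonate at once to open a gap. Throughout, $\mu=\lambda/k$ and $x=a\sqrt\lambda$.

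\begin{proof}[Proof of Theorem \ref{close}]
\emph{Step 1: overlap of the free bands.} We use the Fourier argument of Dahlberg and Trubowitz \cite{DT}. Let
\[
\mathcal N_0(\mu,\alpha)=\#\{l\in\mathbb Z^2:|\alpha+2\pi l|^2<\mu\}.
\]
As a function of $\alpha$, its Fourier coefficient at $l\ne0$ is $\sqrt\mu\,J_1(|l|\sqrt\mu)/(2\pi|l|)$. We have $J_1(t)=\sqrt{2/\pi t}\,(\cos(t-3\pi/4)+o(1))$, and $\cos(t-3\pi/4)$ and $\cos(2t-3\pi/4)$ have no common zero. So for large $\mu$, a coefficient with $|l|=1$ or $|l|=2$ has modulus at least $c\mu^{1/4}$.

Choose $\mu_0$ so that the essential oscillation of $\mathcal N_0(\mu,\cdot)$ is at least $11$ for all $\mu\ge\mu_0$. By compactness there is $\eta\in(0,1)$ such that each $\mu\in[\mu_0,\mu_1]$ has points $\alpha,\alpha'$ with
\begin{equation}\label{overlap}
\mathcal N_0\Big(\frac\mu{1+\eta},\alpha\Big)\ge\mathcal N_0\Big(\frac\mu{1-\eta},\alpha'\Big)+11 .
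\end{equation}

\emph{Step 2: resonant modes.} Fix $b<1/2$ with $\mu_1b^2\le1/8$. Let $\mathcal B$ be the disk of radius $b$ concentric with $D$, and assume that $\tau=\log(b/a)\ge1$. For $n\ge1$ and $0\le\mu\le4\mu_1$, the energy of the $n$th mode in the annulus is, in the variable $t=\log(r/a)$,
\[
\int_0^\tau|v'|^2+(n^2-\mu a^2e^{2t})|v|^2\,dt .
\]
Write its minimum for given end values as
\[
e_n|v(0)|^2-2c_n\Re v(0)\overline{v(\tau)}+\tilde e_n|v(\tau)|^2 .
\]
The potential is at least $n^2/2$. Comparison with the constant potential gives
\[
e_n\ge n/\sqrt2,\qquad 0<c_n\le Cne^{-n\tau/\sqrt2}.
\]
It also shows that the minimizer with end values $1$ and $0$ satisfies $0\le v\le e^{-nt/\sqrt2}$. Since $e_n(0)=n\coth n\tau$ and $e_n'(\mu)=-a^2\int_0^\tau e^{2t}v^2\,dt$, we have
\begin{equation}\label{en}
e_n(\mu)=n+O(1/n),\qquad\mu e_n'(\mu)=O(1/n)\qquad(n\ge2).
\end{equation}
Put $\Phi_n(x,k)=p_n(x)+ke_n(x^2/(a^2k))$. We call $n\ge1$ \emph{resonant} if $|\Phi_n|\le kne^{-n}/4$. A resonant $n$ satisfies $p_n(x)\le-kn/2$, and so $n<x$.

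We claim that, for small $a$, a number $\lambda\in[\mu_0k,\mu_1k]$ with at most two resonant $n$ belongs to $\sigma(L_k)$, apart from a finite set of exceptions. The exceptions are the Dirichlet eigenvalues of $D$ and the eigenvalues of $q_k$ on $H^1_0(\mathcal B)$.

Eliminate $H^1_0(\mathcal B)$ from $k^{-1}(q_k-\lambda\|\cdot\|^2)$. Its index $\mathcal N_{\mathcal B}$ does not depend on $\alpha$. The reduced form is
\[
\int_{Y\setminus\mathcal B}(|\nabla u|^2-\mu|u|^2)+2\pi\sum_n\zeta_{|n|}|u_n|^2,
\]
where $u_n$ are the Fourier coefficients on $\partial\mathcal B$. The same elimination for the free form $\|\nabla u\|^2-\mu\|u\|^2$, which is positive on $H^1_0(\mathcal B)$, gives coefficients $\zeta^0_{|n|}$. For $n\ge1$,
\[
\zeta_n=\tilde e_n-\frac{c_n^2}{e_n+p_n(x)/k},\qquad\zeta_n^0=\tilde e_n-\frac{c_n^2}{e_n+p_n(a\sqrt\mu)},
\]
and $p_n(a\sqrt\mu)>0$. If $n$ is not resonant, then
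\[
|\zeta_n-\zeta_n^0|\le Cne^{-(\sqrt2\tau-1)n}\le\eta n,
\]
provided $a$ is small. We now fix such an $a$, and let constants depend on it.

The mode $0$ and the resonant modes $\pm n$ span at most five dimensions. Also $2\pi\sum|n||u_n|^2\le\|\nabla u\|^2$ for $u\in H^1(Y)$. Comparing indices gives, for every $\alpha$,
\[
\mathcal N_0\Big(\frac\mu{1+\eta},\alpha\Big)-5\le\mathcal N(\lambda,\alpha)-\mathcal N_{\mathcal B}\le\mathcal N_0\Big(\frac\mu{1-\eta},\alpha\Big)+5 .
\]
By \eqref{overlap}, $\mathcal N(\lambda,\cdot)$ is not constant, and the claim follows.

It remains to count the resonant modes. Let $K$ be large, $k\in[K,2K]$ and $\mu\in[\mu_0,\mu_1]$. Then $x^2$ is comparable to $K$.

\emph{Step 3: at most one $n\le20\log K$ is resonant.} Let $n$ be the smallest resonant index in this range. Then $0<y_n\le2x^2/(kn)\le1$ by \eqref{rec}. For indices up to $20\log K$, iteration of \eqref{rec} gives
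\[
y_{l+2}=y_l-2(l+1)+O(K^{-1}\log^5K),\qquad l=n,n+2,\dots
\]
So $-C\log^2K\le y_l<0$ for $l=n+2,n+4,\dots$ in this range. By \eqref{rec}, $p_l>0$ for these $l$, and $p_l\ge-C\log^2K$ for $l=n+1,n+3,\dots$. None of these indices is resonant.

\emph{Step 4: for most $k$, at most one $n>20\log K$ is resonant.} Consider the region where $\mu\le4\mu_1$ and $|\Phi_n|\le kn/4$. There $-p_n$ is comparable to $kn$, and $n<x\le C\sqrt K$. By \eqref{riccati} and \eqref{en},
\[
-x\,\partial_x\Phi_n=p_n^2+O(K),\qquad\partial_k\Phi_n=n+O(1/n).
\]
Hence, if $n$ is resonant at $x$, then $\Phi_n(\cdot,k)$ has a zero $x_*$ with $|\log(x/x_*)|\le K^{-20}$. As $k$ varies, this zero moves according to
\begin{equation}\label{speed}
\frac{d\log x_*}{dk}=\frac{n+O(1/n)}{k^2e_n^2+O(K)}=\frac1{k^2}\Big(\frac1n+O(n^{-3})\Big).
\end{equation}
It therefore continues to a branch on all of $[K,2K]$, along which $\mu<4\mu_1$. Since $\partial_x\Phi_n<0$ at every zero, there is at most one branch between consecutive zeros of $J_n$. Counting over all $n\le C\sqrt K$, there are $O(K)$ branches.

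For branches $x_*$ and $x_*'$ with indices $n<n'$, \eqref{speed} gives
\[
\frac d{dk}\log\frac{x_*}{x_*'}\ge\frac c{k^2n^2}\ge cK^{-3}.
\]
So the set of $k$ with $|\log(x_*/x_*')|\le2K^{-20}$ has measure at most $CK^{-17}$. We sum over the $O(K^2)$ pairs of branches. For $k$ outside a subset of $[K,2K]$ of measure $CK^{-15}$, no $\lambda\in[\mu_0k,\mu_1k]$ has two resonant indices above $20\log K$.

For these $k$, Steps 2 and 3 give $[\mu_0k,\mu_1k]\subset\sigma(L_k)$, because the spectrum is closed. Summing the exceptional measures over dyadic $K$ completes the proof.
\end{proof}

\section{Derivation of the inclusion and cell estimates}\label{s:derive}

We use the following form of Rellich's identity. Let $D$ be Lipschitz, and let $v\in H^1(D)$ be constant on $\partial D$ with $\Delta v\in L^2(D)$. Then $\partial_\nn v\in L^2(\partial D)$ \cite[Theorem 4.24]{McLean}, and for every smooth real field $F$,
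\[
\int_{\partial D}F\cdot\nn\,|\partial_\nn v|^2=\int_D2\Re\big[(F\cdot\nabla\bar v)\Delta v\big]+2\Re\sum_{i,j}\partial_iF_j\,\partial_iv\,\partial_j\bar v-\dv F\,|\nabla v|^2 .
\]
This is an integration by parts, justified on Lipschitz domains by the density result in \cite[Appendix A]{MS}.

\begin{proof}[Proof of Lemma \ref{rellich}]
Suppose that $\Delta v+zv=-g$, that $v$ is constant on $\partial D$, and that $|F|\le1$. Put $\varphi=F\cdot\nn$. Substitute the equation into Rellich's identity and integrate the term $\omega^2F\cdot\nabla|v|^2$ by parts. This gives
\begin{equation}\label{R}
\int_{\partial D}\varphi\big(|\partial_\nn v|^2+\omega^2|v|^2\big)\le4\omega s\|v\|\|\nabla v\|+2\|g\|\|\nabla v\|+C_F\big(\|\nabla v\|^2+\omega^2\|v\|^2\big).
\end{equation}

First let $v\in H^1_0(D)$. Then $\|v\|\le\|g\|/(2\omega s)$ and $\|\nabla v\|^2\le\omega^2\|v\|^2+\|g\|\|v\|\le\|g\|^2/s^2$. With $F=F_0$, \eqref{R} gives $\|\partial_\nn v\|^2_{L^2(\partial D)}\le C\|g\|^2/s$. By Green's formula, $\int_Dg\,\mathcal P_zf=-\int_{\partial D}f\,\partial_\nn v$. The first estimate follows by duality. In particular $A=A(z)\le C$.

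Now let $v=\mathcal P_z1$ and $\psi=\omega^{-1}\partial_\nn v$. Green's formula gives $\omega\int_{\partial D}\psi=\|\nabla v\|^2-z\|v\|^2$, that is,
\[
\Im\int_{\partial D}\psi=-A,\qquad\|\nabla v\|^2=\omega^2\|v\|^2+\omega\Re\int_{\partial D}\psi .
\]
Using $4\omega s\|v\|\|\nabla v\|\le2s(\omega^2\|v\|^2+\|\nabla v\|^2)$ in \eqref{R}, we find
\begin{equation}\label{R2}
\int_{\partial D}\varphi(|\psi|^2+1)\le2A+C_F\Big(\frac1s+\frac s\omega\|\psi\|_{L^2(\partial D)}\Big).
\end{equation}
With $F=F_0$ this shows that $\|\psi\|_{L^2(\partial D)}\le C$, and that $A\ge c$ when $s$ and $\omega/s$ are large. The second estimate follows from $z\int_Dv=-\omega\int_{\partial D}\psi$.

For any $F$ with $\varphi\ge c>0$, completing the square in \eqref{R2} gives
\[
\int_{\partial D}\varphi\Big|\psi+\frac i\varphi\Big|^2\le\int_{\partial D}\Big(\frac1\varphi-\varphi\Big)+o(1)\qquad(s,\ \omega/s\to\infty).
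\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{R3}
\limsup\Big|A-\int_{\partial D}\frac1\varphi\Big|^2\le\int_{\partial D}\frac1\varphi\cdot\int_{\partial D}\Big(\frac1\varphi-\varphi\Big).
\end{equation}
Suppose that $\partial D$ is piecewise $C^1$, and let $\eta>0$ be small. Choose a smooth cutoff $0\le\chi\le1$ that vanishes near the singular set and equals $1$ on $\partial D$ outside a set of measure $\eta$. The normal is continuous on $\partial D\cap\operatorname{supp}\chi$, so there is a smooth $F_1$ with $|F_1|\le1$ and $F_1\cdot\nn\ge1-\eta$ there. Take $F=\chi F_1+(1-\chi)F_0$. Then $\varphi$ is bounded below independently of $\eta$, and $\varphi\to1$ in measure as $\eta\to0$. Now \eqref{R3} gives $A\to|\partial D|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cell}]
For $\phi\in H^1_0(Y)$, let $\hat\phi$ equal $\phi$ in $E$ and be harmonic in $D$. Given a bounded antilinear functional $f$ on $H^1(E)$, let $U\in H^1_0(Y)$ solve
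\[
q_k(U,\phi)-z(U,\phi)=f(\phi|_E)\qquad\text{for all }\phi\in H^1_0(Y).
\]
In $D$ we have $U=\mathcal P_zU$, so $\|U\|\le C\|U\|_{H^1(E)}$ by Lemma \ref{rellich}. Take $\phi=\hat U$. Then $q_k(U,\hat U)\ge ck\|U\|^2_{H^1(E)}$ and $|z(U,\hat U)|\le C\omega^2\|U\|^2_{H^1(E)}$. For small $\mu$ we conclude that
\begin{equation}\label{res}
\sum_j\frac{|f(\phi_j)|^2}{|t_j-z|^2}=\|U\|^2\le\frac C{k^2}\|f\|^2 .
\end{equation}

The function $W$ solves the equation in $D$, and $W-u\in H^1_0(D)$. Since $q_k(u,\hat\phi)=0$ and $q_k(W-u,\hat\phi)=0$, we have
\[
q_k(W,\phi)-z(W,\phi)=q_k(W,\hat\phi)-z(W,\hat\phi)=-z(W,\hat\phi).
\]
The right side is a functional of $\phi|_E$ with norm at most $C\omega^2\|u\|_{H^1(Y)}$. Applying \eqref{res} to $W-U_zu$ proves \eqref{approx}. The case $u=1$, $s=1$ gives the first bound in \eqref{cluster}.

For the second bound let $S=\{j:|t_j-\omega^2|\le2\omega\}$, and let $\mathcal C$ be the span of the $\phi_j$ with $j\in S$. By \eqref{res} with $s=1$ and duality,
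\[
\|\phi\|_{H^1(E)}\le C\frac\omega k\|\phi\|\qquad(\phi\in\mathcal C).
\]
Fix a smooth $\chi$ that equals $1$ near $\partial Y$ and $0$ near $\overline D$. The set $\Sigma=\operatorname{supp}\nabla\chi$ is compact in $E$. In $E$ we have $(-\Delta)^l\phi=(H/k)^l\phi$, and $H/k$ is a contraction on $\mathcal C$. Interior elliptic regularity therefore gives $\sup_\Sigma|\phi|\le C\omega k^{-1}\|\phi\|$ for $\phi\in\mathcal C$. Equivalently,
\begin{equation}\label{pointwise}
\sum_{j\in S}|\phi_j|^2\le C\omega^2/k^2\qquad\text{on }\Sigma .
\end{equation}

Next, for $j\in S$,
\[
\|\nabla(\chi\phi_j)\|^2=\frac{t_j}k\|\chi\phi_j\|^2+\|\phi_j\nabla\chi\|^2 .
\]
Since $\chi\phi_j\in H^1_0(Y)$ and $t_j/k$ is small, it follows that $\|\chi\phi_j\|+\|\chi\nabla\phi_j\|\le C\|\phi_j\|_{L^2(\Sigma)}$. For $w\in\mathcal X_1$ we have $\ell_j(w)=t_j(w,\phi_j)-q_k(w,\phi_j)$. This expression vanishes on $H^1_0(Y)$, so we may replace $w$ by $\chi^2w$ in it. Hence
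\[
|\ell_j(w)|\le Ck\|w\|_{H^1(Y)}\|\phi_j\|_{L^2(\Sigma)},\qquad\|\ell_j\|_*^2\le Ck\|\phi_j\|^2_{L^2(\Sigma)} .
\]
Summing over $j\in S$ and using \eqref{pointwise} proves the second bound in \eqref{cluster}.
\end{proof}

\section{The reciprocal medium and open questions}\label{s:recip}

As noted in \cite{LV}, the medium with coefficient $1/k$ in the inclusions and $1$ in the host has spectrum $k^{-1}\sigma(L_k)$. For $d=2$ it describes H-polarized light in an array of rods with dielectric constant $k$. All our theorems carry over after frequencies are divided by $\sqrt k$. By Theorem \ref{weyl}, for any rod shape, every frequency interval of length $C/\sqrt k$ below a fixed frequency $c$ meets a band gap. By Theorem \ref{close}, thin circular rods have, for most large $k$, a fixed frequency range with no gap at all.

Some questions are not settled here. We have identified the constant in the Weyl law only for piecewise $C^1$ boundaries, and we do not know whether the exceptional set in Theorem \ref{close} can be removed. Our results also say nothing about $\omega\to\infty$ at fixed $k$, where the Bethe--Sommerfeld conjecture predicts finitely many gaps. Ammari, Gao and Qiu \cite{AGQ} have disproved that conjecture for general bounded measurable coefficients, using structure at infinitely many scales. For two-phase crystals with Lipschitz inclusions it remains open, to our knowledge.

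\end{document}
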